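# Computing the Diameter of Geometric Inhomogeneous Random Graphs in Almost-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the iFUB algorithm computes the exact diameter of a Geometric Inhomogeneous Random Graph (GIRG) with power-law exponent $2<\tau<3$ in time $n^{1+o(1)}$, with high probability. This holds in every dimension and at every temperature, including zero. With a modified stopping rule, the same time suffices for the radius and all eccentricities.

The algorithm is known empirically to be fast on networks that are both scale-free and geometric. Earlier analyses covered scale-free graphs without geometry and geometric graphs with homogeneous degrees.

Our proof does not estimate the number of vertices at a given distance from the hubs. We show instead that any nearly deepest vertex can be made deeper by a cheap local change, so that such vertices must be rare. At zero temperature, this requires routing a detour around the path that leads to the vertex.

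## 1 Introduction.

The diameter of a graph is the largest distance between two vertices of the same component. It can be computed by one breadth-first search (BFS) per vertex. Under the Strong Exponential Time Hypothesis, no algorithm is polynomially faster on all sparse graphs [15]. In practice, however, the *iterative fringe upper bound* algorithm (iFUB) of Crescenzi, Grossi, Habib, Lanzi and Marino [7] often needs very few searches.

Bläsius and Fischbeck [2] studied this effect on thousands of real-world networks and on *Geometric Inhomogeneous Random Graphs* (GIRG) [5], which combine power-law degrees with an underlying geometry. On both kinds of input, iFUB started at a vertex of highest degree was fast when the degrees were heterogeneous. We prove this for GIRG.

Let us define the model. Throughout, $|u-v|$ is the max-norm distance between positions, and all parameters other than $n$ are constant.

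**Definition 1.1 (GIRG).** Let $d\in\mathbb N$, $\lambda>0$, $\tau\in(2,3)$ and $\alpha\in(1,\infty]$. Let $f(w)=\Theta(w^{-\tau})$ be a probability density on $[1,\infty)$. The graph $G$ is sampled as follows.

1. The vertices form a Poisson process of intensity $\lambda$ on the $d$-dimensional torus of volume $n$.
2. Each vertex $u$ draws an independent weight $w_u$ with density $f$.
3. If $\alpha<\infty$ (*positive temperature*), edges appear independently, with probabilities given by a function of positions and weights that satisfies
$$p(u,v)=\Theta\big(\min\{1,(w_uw_v/|u-v|^d)^\alpha\}\big).$$
If $\alpha=\infty$ (*zero temperature*), $uv$ is an edge exactly when $w_uw_v\ge|u-v|^d$.

The algorithms see only the graph, and are run on each component separately.

**Definition 1.2 (iFUB).** Choose a vertex $c$ of highest degree and compute $h(v)=\operatorname{dist}(c,v)$ for all $v$. Process the vertices in order of non-increasing $h$, running a BFS from each. Let $e(u)$ be the largest distance from $u$ to a processed vertex, and let $v$ be the next vertex, if there is one.

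- *iFUB* stops if $\max_u e(u)\ge 2h(v)$, and returns $\max_u e(u)$.
- The *eccentricity variant* stops if $e(u)\ge h(u)+h(v)$ for all $u$, and returns all values $e(u)$.

**Remark 1.3.** Both algorithms are always correct, because every unprocessed $x$ satisfies $\operatorname{dist}(u,x)\le h(u)+h(v)$. The second stopping rule implies the first (take $u=v$). Maintaining such bounds for all vertices is an idea of Takes and Kosters [16].

**Previous works.** The closest result is due to Borassi, Crescenzi and Trevisan [4]. They show that iFUB takes time $n^{1+o(1)}$ on configuration and rank-1 models with $2<\tau<3$; see also [8] for certificates of eccentricities in these models. They too reduce the analysis to counting deep vertices. Their counts come from branching processes, which do not describe the neighborhoods of a geometric graph.

The first analysis of iFUB with geometry is by Bläsius, Schaub and Wilhelm [3]. It concerns random geometric graphs of average degree $\Omega(\log^{3/2}n)$, where iFUB gives a speed-up on the square and none on the torus. For GIRG, we know of no earlier subquadratic bound for any exact diameter algorithm.

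The diameter of GIRG is polylogarithmic [6]. At zero temperature it is logarithmic, as shown for hyperbolic random graphs by Müller and Staps [14] and in all dimensions by Benjert, Lakis, Lengler and Ravi [1]. We use the last result in Section 4. Comparing probabilities by local modification goes back to the ratio limit theorems of Kesten [11] and Madras [13], and was applied to maximal clusters by van der Hofstad and Kager [10].

**Organization.** Section 2 reduces the running time to the size of a set of vertices that we call the fringe. Sections 3 and 4 bound this size at positive and zero temperature. Some proofs are deferred to the appendix. Together they give the following theorem, where *with high probability (whp)* means with probability $1-o(1)$.

**Theorem 1.4.** *Let $2<\tau<3$. The following hold whp for iFUB and for its eccentricity variant.*

- *If $\alpha<\infty$, they run $(\log n)^{O(\log\log n)}$ searches on each component.*
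- *If $\alpha=\infty$, they run $n^{o(1)}$ searches on each component.*

*In both cases, the diameter, the radius and all eccentricities are computed exactly in time $n^{1+o(1)}$.*

*Proof.* For the giant component, combine Lemma 2.5 with Propositions 3.3 and 4.5. By Lemma 2.2, all other components have polylogarithmic size, and there are at most $n\log n$ edges. ∎

## 2 Reduction: counting the fringe.

Write $L=\log n$, and $\operatorname{polylog}$ for $L^{O(1)}$. Let $\mu$ be the intensity measure of the vertices in the space of positions and weights. Expected numbers of tuples of vertices are computed with the Mecke formula [12, Chapter 4]. Fix a large constant $C$, and put $W=\lceil L^C\rceil$ and $s=W^3$. In particular, $W^{1/d}\ge L^3$.

**Definition 2.1 (Core and depth).** The *core* $K$ is the set of vertices of weight at least $W$. The *depth* $t(v)\in\mathbb N_0\cup\{\infty\}$ is the graph distance from $v$ to $K$.

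We write $B(v,i)$ for the ball of radius $i$ in the graph. The next lemma adapts the greedy path and bulk arguments of [6]. It is proved in the appendix.

**Lemma 2.2.** *There is $\Delta=O(\log L)$ such that the following hold whp.*

1. *Every unit cube contains at most $L$ vertices, there are at most $nL$ edges, and all vertices of highest degree lie in $K$.*
2. *Any two core vertices are at graph distance at most $\Delta$.*
3. *Every vertex $v$ satisfies $|B(v,t(v)-2)|\le s$. For any given $W_1\ge2W$, this also holds in the subgraph induced by the weights at most $W_1$, with depths measured in that subgraph.*

Thus the vertices of finite depth form the giant component, their depths are at most $s+1$, and all other components have at most $s$ vertices. We assume these properties for the rest of the section.

The distance between two vertices is typically close to the sum of their depths. We first bound the number of exceptions. Put $N=s^{\lceil\log_2s\rceil+2}=L^{O(\log L)}$.

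**Lemma 2.3.** *Let $3\le t(u)<\infty$. Fewer than $N$ vertices $v$ with $3\le t(v)<\infty$ satisfy $\operatorname{dist}(u,v)\le t(u)+t(v)-6$.*

*Proof.* A shortest path from $u$ to such a $v$ contains a vertex $z$ with $\operatorname{dist}(u,z)\le t(u)-3$ and $\operatorname{dist}(z,v)\le t(v)-3$. There are at most $s$ choices for $z$. Fix one, and let
$$S_i=\{y:\operatorname{dist}(z,y)=i,\ t(y)\ge i+3\}.$$
Then $v\in S_i$ for some $i\le s-2$.

Let $y\in S_j$ with $i\le j\le2i+1$, and let $y'$ be at distance $i$ from $z$ on a shortest path to $y$. Then $y'\in S_i$ and $y\in B(y',t(y')-2)$. Hence $|S_i\cup\dots\cup S_{2i+1}|\le s|S_i|$. Starting from $|S_0|\le1$ and applying this for $i=0,1,3,7,\dots$, we find at most $2s^{\lceil\log_2s\rceil}$ choices for $v$. ∎

**Definition 2.4 (Fringe).** Let $k$ be the depth of the $N$-th deepest vertex of finite depth, and let $m=2\Delta+4$. The *fringe* is the set $\{v:k-m\le t(v)<\infty\}$.

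**Lemma 2.5.** *On the giant component, both algorithms process only fringe vertices.*

*Proof.* We may assume $k>m$. For every $u$ in the giant, some $v$ with $t(v)\ge k$ satisfies
$$\operatorname{dist}(u,v)\ge t(u)+k-5.$$
This follows from Lemma 2.3 if $t(u)\ge3$, and from $\operatorname{dist}(u,v)\ge t(v)-t(u)$ otherwise.

Since $c\in K$, we have $t\le h\le t+\Delta$. Suppose that the next vertex $x$ has $h(x)\le k-\Delta-5$. Then all vertices of depth at least $k$ have been processed, so
$$e(u)\ge h(u)-\Delta+k-5\ge h(u)+h(x)$$
for all $u$, and both algorithms stop. Every processed vertex therefore has $h\ge k-\Delta-4$, and thus $t\ge k-m$. ∎

It remains to show that the $m$ levels just above depth $k$ are not much more populated than the deeper ones. The idea is as follows. Suppose that a cheap change near any given fringe vertex creates a vertex of depth greater than $k$. The new graph has few such vertices, so it nearly reveals where the change was made. A graph with a large fringe would then give rise to many distinct graphs of comparable probability, which is possible only if it is unlikely.

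To formalize this, let $\operatorname{Top}_j(H)$ be the set of vertices $u$ of finite depth in $H$ for which at most $j$ vertices have finite depth at least $t(u)$. Note that $|\operatorname{Top}_j(H)|\le j$ always holds.

## 3 Bounding the fringe: $\alpha<\infty$.

At positive temperature, the change is to attach a path of $m+1$ new vertices, placed where they are unlikely to have other neighbors. A very heavy vertex nearby could prevent this, so we first work without such vertices.

Let $G_0$ be the subgraph induced by the weights at most $W_1=(sWL)^{1/(\tau-2)}$. Let $t_0$ denote depth in $G_0$, and let $k_0$ be the depth of its $2N$-th deepest vertex of finite depth. A vertex $v$ of $G_0$ is a *candidate* if

1. $k_0-m\le t_0(v)<\infty$, or
2. $t_0(v)=\infty$ and its component in $G_0$ contains a vertex $x$ at distance at least $k_0-m-1$ from $v$.

A unit cube is *quiet* if $\sum_{u\in G_0}p(y,u)\le1/2$ for every point $y$ in the cube with weight in $[1,2]$.

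**Lemma 3.1.** *Whp, within distance $\operatorname{polylog}$ of every point there are a core vertex of $G_0$ and $m+1$ quiet cubes at mutual distance at least $L$.*

The proof is in the appendix.

**Lemma 3.2.** *Whp there are at most $L^{O(\log L)}$ candidates.*

*Proof.* Let $\mathcal E$ be the event that $G_0$ satisfies Lemma 3.1 and item 3 of Lemma 2.2. Assume $\mathcal E$, and let $v$ be a candidate. If $v$ is of the second kind, first add an edge $xg$, where $g$ is a core vertex within distance $\operatorname{polylog}$ of $x$. We choose $x$ and $g$ by a fixed rule. Adding this edge multiplies the probability of the edge set by at least $p(x,g)\ge1/\operatorname{polylog}$.

For either kind, add points $y_1,\dots,y_{m+1}$ with weights in $[1,2]$, one in each of $m+1$ quiet cubes near $v$. We require that their only edges be those of the path $vy_1\dots y_{m+1}$. Each required edge has probability at least $1/\operatorname{polylog}$. Each $y_i$ avoids all other edges with probability at least $1/4$. Integrating over the new points, the whole modification has mass at least $q=L^{-O(\log L)}$.

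In the new graph, $y_{m+1}$ has finite depth greater than $k_0$. At most $N'=2N+s+m+1$ vertices have this property, so $y_{m+1}\in\operatorname{Top}_{N'}$.

Moreover, the new graph, the vertex $y_{m+1}$ and the kind determine the modification. The path and $v$ are found by walking $m+1$ steps from the leaf $y_{m+1}$. For the second kind, $xg$ is the only edge between the core and the vertices reachable from $v$ without entering the core. If $X$ counts the candidates, the Mecke formula therefore gives
$$q\,\mathbb E[X\mathbf 1_{\mathcal E}]\le2\,\mathbb E|\operatorname{Top}_{N'}(G_0)|\le2N'.$$
Markov's inequality finishes the proof. ∎

**Proposition 3.3.** *If $\alpha<\infty$, then whp the fringe has size $L^{O(\log L)}$.*

*Proof.* Condition on $G_0$. A vertex $u$ of finite depth in $G_0$ has the same depth in $G$, unless its ball of radius $t_0(u)-2$ in $G_0$ has a neighbor heavier than $W_1$. The ball has at most $s$ vertices, all lighter than $W$, so this has probability $O(sWW_1^{2-\tau})=O(1/L)$. Hence whp at least $N$ of the $2N$ deepest vertices of $G_0$ keep their depth, and $k\ge k_0$.

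Also $k_0>m$ whp, since otherwise all of the $n/\operatorname{polylog}$ core vertices of $G_0$ would be candidates. So every fringe vertex $v$ lies in $G_0$. If $t_0(v)<\infty$, then $t_0(v)\ge t(v)\ge k_0-m$. Otherwise, take for $x$ the penultimate vertex of a shortest path from $v$ to $K$. In both cases $v$ is a candidate, and Lemma 3.2 applies. ∎

## 4 Bounding the fringe: $\alpha=\infty$.

At zero temperature there are no long random edges. The end of a deep path may be walled in by other parts of that path, leaving no place to attach anything. We will therefore delete vertices as well as add them.

Call $r_y=w_y^{1/d}$ the *radius* of $y$, so that $x$ and $y$ are adjacent exactly when $|x-y|\le r_xr_y$. Since the weights have finite mean,
$$\mu\{y:|y-z|\le ar_y\}=O(a^d)\qquad(a\ge1).$$
Put $R=(s+2)W^{2/d}$. By Lemma 2.2, a BFS stays within distance $R$ of its source until it reaches the core. Fix $O(n)$ *sites* such that every point is within distance $1$ of a site.

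A *geodesic* is a shortest path from a vertex to the core. It is an induced path, so no three of its vertices are pairwise adjacent. We need to know that geodesics from the fringe have length $\Theta(L)$.

**Theorem 4.1 (Benjert, Lakis, Lengler and Ravi [1]).** *If $\alpha=\infty$ and $2<\tau<3$, then whp all finite graph distances in $G$ are at most $C_1L$, for a constant $C_1$.*

**Lemma 4.2.** *There is a constant $c_0>0$ such that $k\ge c_0L$ whp.*

The proof, in the appendix, is close to the lower bound construction of [1]. From now on, fix a small constant $\eta<c_0/3$. The constants in $O(\eta)$, and in $O(b)$ below, do not depend on $\eta$. Other constants may.

### Plans.

**Definition 4.3 (Plan).** A *plan* consists of a set $V$ and $j\le L^2$ disjoint *boxes* $A_1,\dots,A_j$ in the space of positions and radii. Its *cost* is $e^{\mu(V)}/\prod_i\mu(A_i)$.

The plan *lengthens* a vertex $v$ if one can delete some vertices in $V$ so that the boxes are empty and the following holds. However one point is then added to each box, the new graph has a vertex within distance $2R$ of $v$ whose depth is finite and greater than $t(v)+m$. All deleted and added vertices must be outside the core and within distance $2R$ of $v$.

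**Lemma 4.4.** *For each site $z$ there is a deterministic family $\Pi_z$ of $n^{O(\eta)}$ plans, each of cost $n^{O(\eta)}$, with the following property. Whp, for every site $z$, every fringe vertex within distance $1$ of $z$ is lengthened by a plan in $\Pi_z$.*

Before proving this lemma, let us see why it suffices.

**Proposition 4.5.** *If $\alpha=\infty$, then whp the fringe has size $n^{o(1)}$.*

*Proof.* For $\pi\in\Pi_z$, let $E_{z,\pi}$ be the event that Lemma 2.2 holds and $\pi$ lengthens a fringe vertex $v$ within distance $1$ of $z$.

The modification changes no depth farther than $4R$ from $v$. So the new graph has at most $N'=N+\operatorname{polylog}$ vertices of finite depth greater than $k$, and one of them is within $2R$ of $v$. The new graph thus belongs to the event $E'_z$ that $\operatorname{Top}_{N'}$ has a vertex within $3R$ of $z$.

For a vertex set $\zeta$ that misses the boxes, let $g(\zeta)$ be the $\mu^j$-measure of the tuples in $A_1\times\dots\times A_j$ whose addition to $\zeta$ gives a graph in $E'_z$. For other $\zeta$, put $g(\zeta)=0$. With $\omega$ denoting the Poisson process,
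$$\mathbb P[E_{z,\pi}]\prod_i\mu(A_i)\le\mathbb E\sum_{S\subseteq\omega\cap V}g\big((\omega\setminus V)\cup S\big)=e^{\mu(V)}\,\mathbb E\,g(\omega)\le e^{\mu(V)}\,\mathbb P[E'_z].$$
The equality is the Mecke formula, summed over $|S|$. The last inequality holds because $\mathbb E\,g(\omega)$ is the probability that $E'_z$ occurs with exactly one point in each box.

Now $\sum_z\mathbb P[E'_z]=O(N'R^d)=n^{o(1)}$, and hence $\sum_{z,\pi}\mathbb P[E_{z,\pi}]\le n^{O(\eta)}$. By Markov's inequality and Lemma 4.4, whp only $n^{O(\eta)}$ sites have a fringe vertex within distance $1$. Each site has $O(L)$ vertices within that distance, and $\eta$ is arbitrary. ∎

### Choosing a base.

We will discard the first $b$ vertices of a geodesic and regain more than $b$ steps with new vertices. These need some room, which we measure by a constant $\varepsilon$. Each new vertex will cost a factor $\varepsilon^{-O(1)}$, so we need $b\log(1/\varepsilon)\le\eta L$. To achieve this, we try several scales.

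Let $J=\lceil10/\eta\rceil$. Choose small constants $\varepsilon_J>\dots>\varepsilon_1$, in this order, such that the numbers
$$b_i=\lfloor\eta L/\log(1/\varepsilon_i)\rfloor,\qquad b_0=0,$$
satisfy $b_{i-1}\le\varepsilon_ib_i$. Put $\rho=L^{1/(10d)}$.

**Lemma 4.6.** *Whp, for every geodesic $x_0,\dots,x_t$ with $t\ge2\eta L$, there are $i\le J$ and indices $b\le b'$ in $(b_i/2,b_i]$ such that the following hold with $\varepsilon=\varepsilon_i$.*

1. *We have $b'-b\le\log^4L$, and $x_b,\dots,x_{b'}$ have radius at most $\rho$.*
2. *At least $\log L$ of these vertices, including $x_b$, have radius at least $1+\varepsilon$.*
3. *If $d=1$, then $x_0,\dots,x_b$ span an interval longer than $(1/2+\varepsilon)b$.*

The proof is in the appendix. For the proof of Lemma 4.4, fix a fringe vertex $v$ within distance $1$ of a site $z$, a geodesic $x_0,\dots,x_t$ from $v$, and $b,b',\varepsilon$ as above. Note that $b=\Omega(L)$ and $b\log(1/\varepsilon)\le\eta L$. We call $o=x_b$ the *base*. Every vertex $y\ne o$ that is not adjacent to $o$, and in particular every core vertex, satisfies
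$$|y-o|>(1+\varepsilon)r_y.\tag{1}$$

We will specify a plan by a number of discrete choices. The family $\Pi_z$ consists of all plans that can be specified in this way.

### Proof of Lemma 4.4 for $d=1$.

We replace the beginning of the geodesic by a denser path in the same interval. Draw the geodesic on the line, and let $H$ be the interval spanned by $x_0,\dots,x_b$.

First, no $x_i$ with $i\ge b+2$ lies in $H$. Otherwise, it lies between the ends $u<u'$ of an edge among $x_0,\dots,x_b$. Any later vertex $y$ of the geodesic that lies between them, with index at least $b+2$, is adjacent to neither end and is therefore lighter than both. As $x_t\in K$, the geodesic must leave this interval after $x_i$. Say it does so along an edge $yy'$ with $u<y<u'<y'$. Then
$$r_{u'}r_{y'}<|u'-y'|<|y-y'|\le r_yr_{y'},$$
so $r_{u'}<r_y$, a contradiction.

Since $x_{b+2}\notin H$, the base is within $2\rho^2$ of an end of $H$, say the right end. Let $\ell=\lceil(1+\varepsilon/4)b\rceil$. For $0\le j\le\ell$, let the box $A_j$ consist of the positions within $\varepsilon/100$ of $z_0-j(1/2+\varepsilon/4)$ and the radii in $[1,1+\varepsilon^2/100]$. Here $z_0$ is a multiple of $\varepsilon/100$ at distance between $1/2$ and $3/4$ to the left of $o$, chosen so that no box contains $x_{b+1}$.

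Any points $y_j\in A_j$ form an induced path, and $y_0$ is adjacent to $o$. They lie within $b$ of $o$. By item 3 of Lemma 4.6, they lie at least $\varepsilon b/2$ to the right of the left end of $H$.

Let $y$ be a core vertex or one of $x_{b+2},\dots,x_t$. Then $y$ is adjacent to no $y_j$:

- If $r_y\ge2b/\varepsilon$, which covers the core, then (1) gives $|y-y_j|>(1+\varepsilon/2)r_y$.
- If $r_y<2b/\varepsilon$ and $y$ is to the right of $H$, then $|y-y_j|\ge|y-o|>(1+\varepsilon)r_y$.
- If $r_y<2b/\varepsilon$ and $y$ is to the left of $H$, then $y$ is not adjacent to the leftmost of $x_0,\dots,x_b$. So $|y-y_j|>r_y+\varepsilon b/2>(1+\varepsilon^2/4)r_y$.

Delete every vertex other than $x_b,x_{b+1}$ that is adjacent to some point of some box. The deleted vertices lie in the set $V$ of points $y$ within distance $2r_y$ of the interval spanned by the boxes, and $\mu(V)=O(b)$. The boxes are now empty, and the path $x_b,\dots,x_t$ is intact.

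The vertices $x_b,x_{b+1}$ can be adjacent to $y_j$ only if $j\le4\rho^2$. So $y_\ell$ has finite depth at least $\ell-4\rho^2+t-b>t+m$. There are $\operatorname{polylog}$ choices for the plan, and its cost is $\varepsilon^{-O(b)}=n^{O(\eta)}$. ∎

### Proof of Lemma 4.4 for $d\ge2$.

We first find an empty region at some distance from the base, and then dig from it towards the base. On the way, we delete every vertex whose removal does not disconnect the base from the core. The vertices that stop us are cut vertices, and we collect many of them by digging around those already found. Three of them must be close together along a geodesic. We delete the middle one and join the other two by a long detour through the region we have dug.

A *cell* is a closed cube of the grid $z+\sigma\mathbb Z^d$, where $\sigma$ is a large integer depending only on $d$. Connectivity of cells refers to common faces. Let $Q(y)$ and $Q^+(y)$ be the closed cubes centered at $y$ with radii $(1+\varepsilon/4)r_y$ and $(1+\varepsilon/2)r_y$. All new vertices will have radius at most $1+\varepsilon/4$, so they can be adjacent to $y$ only if they lie in $Q(y)$.

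We use the following elementary fact twice.

**Observation 4.7.** *Suppose that the center of a cube of radius $a$ is at distance at least $(1+\varepsilon/10)a$ from a point $u$. Then the cube lies in a cone $u+\{x:\pm x_i\ge\varepsilon|x|/30\}$, and the distances from $u$ to its points differ by a factor of at most $30/\varepsilon$. For $d\ge2$, two such cones miss an $\Omega(\varepsilon)$ fraction of all directions.*

We must also avoid near-ties. Put $\delta=n^{-\eta}$. Among the non-core vertices within $3R$ of $z$, call $y$ *degenerate* if the hyperplane of a face of $Q(y)$ is within $\delta$ of a parallel grid hyperplane, or of the hyperplane of a parallel face of $Q(y')$ for another such vertex $y'$.

**Lemma 4.8.** *Whp, for every site and every $\varepsilon_i$, at most $2\lceil2/\eta\rceil$ vertices are degenerate.*

The proof is in the appendix. Fix an integer constant $M\ge4\lceil2/\eta\rceil+42$ such that $14C_1L/M\le b_1/2$.

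**Step 1: making targets.** Call a vertex *pivotal* if it lies on every path from $o$ to the core in the current graph. It stays pivotal under further deletions. All pivotal vertices lie on one induced path, so each is adjacent to at most two others and no three are pairwise adjacent.

Delete all neighbors of $x_b,\dots,x_{b'-1}$ other than $x_b,\dots,x_{b'}$. The deleted vertices are outside the core. They lie in the set $V_0=\{y:|y-o'|\le3\rho^2(\log L)^4r_y\}$, where $o'$ is a site near $o$, and $\mu(V_0)=o(L)$.

Now $x_b,\dots,x_{b'}$ are pivotal. We call those of radius at least $1+\varepsilon$ *targets*. Every remaining vertex other than $o$ and $x_{b+1}$ satisfies (1). Consequently:

> If $Q^+(y)$ comes within distance $L$ of $o$, then $r_y\le L^2$, and in particular $y\notin K$.

**Step 2: an empty region.** Put $D=L^{0.9}$. The next claim is proved in the appendix.

**Claim 4.9.** *There is a connected set $F_0$ of $12\sigma b$ cells within distance $D$ of $o$ that meets none of $Q^+(x_b),\dots,Q^+(x_t)$.*

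Delete every vertex $y$ for which $Q^+(y)$ meets $F_0$. The path $x_b,\dots,x_t$ is intact.

**Step 3: digging.** A few pivotal vertices cannot separate $F_0$ from the targets.

**Claim 4.10.** *Let $Y$ be a set of fewer than $M$ pivotal vertices. There is a path of $O(D)$ cells from $F_0$ to a cell containing a target, all at distance at least $11\sigma$ from $Q(y)$ for every $y\in Y$.*

*Proof.* Choose large constants $a_2$, $a_0$ and $a_1$, in this order. For $y\in Y$, let $Q'(y)$ be $Q(y)$ with its radius increased by $12\sigma$. Call $y$ *large* if $r_y>a_0$ and *small* otherwise. For large $y$, the cube $Q'(y)$ has radius at most $(1+3\varepsilon/8)r_y$.

Choose a point $u$ in $F_0$ and a target $u'$, both farther than $a_1$ from every small $y\in Y$. We also require that $u'$ is neither in $Y$ nor adjacent to $Y$. This excludes only $O(1)$ cells and $O(1)$ targets, as a unit cube contains at most two pivotal vertices. For large $y\in Y$, both $|u-y|$ and $|u'-y|$ exceed $(1+\varepsilon/2)r_y$.

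We claim that some ray from $u$ misses all cubes $Q'(y)$. Call $y$ *wide* if $|y-u|$ is at most $a_2$ times the radius of $Q'(y)$. By the choice of $a_1$, wide vertices are large. Two wide vertices are adjacent, since
$$|y-y'|\le2a_2(r_y+r_{y'})\le r_yr_{y'}$$
when $a_0\ge4a_2$. So there are at most two. By Observation 4.7, they leave an $\Omega(\varepsilon)$ fraction of directions free. Each of the other vertices blocks an $O(1/a_2)$ fraction, so a free ray exists for large $a_2$. The same argument applies to $u'$.

Next, consider the max-norm spheres around $o$ of radii $2D(40/\varepsilon)^j$, for $0\le j\le M$. Each $Q'(y)$ meets at most one of them. For large $y\notin\{o,x_{b+1}\}$ this follows from (1) and Observation 4.7, and the other cubes have side $O(\rho)$. So one sphere misses all the cubes.

Follow the ray from $u$ to this sphere, move along the sphere, and follow the other ray back to $u'$. The cells meeting this curve contain the required path. ∎

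Start with $F=F_0$ and $Y=\emptyset$, and perform $M$ rounds. In each round, take a path from Claim 4.10 and visit its cells in order. In each cell, examine one at a time the vertices $y$ for which $Q(y)$ meets the cell, and delete $y$ unless it is pivotal at that moment.

Stop at the first cell $Z'$ that still meets a cube $Q(y)$. This happens at the latest in the target's cell. Add the preceding cells to $F$, and let $Z$ be the last of them. Every cube that still meets $Z'$ misses $Z$, so its face towards $Z$ passes through $Z'$. Add to $Y$ a vertex whose face is closest to $Z$. It is pivotal, and it was not in $Y$ before.

After $M$ rounds, $F$ is connected, meets no cube $Q(y)$, and has $12\sigma b+o(L)=O(b)$ cells. The sets $Z\cup Z'$ of different rounds are at distance at least $9\sigma$ from each other.

**Step 4: cutting.** Let $t'\ge t-b$ be the current depth of $o$, which is finite. If $t'>t+m$, we are done without adding any vertex. Otherwise $t'\le2C_1L$.

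At least $M/2$ vertices of $Y$ are not degenerate. Order them along a current geodesic from $o$, and group them into at least $M/7$ disjoint consecutive triples. Some triple $y_1,y_2,y_3$ spans at most $7t'/M\le b$ steps. Delete $y_2$. Now $o$ is connected to $y_1$, and $y_3$ is connected to the core, but $o$ is not connected to the core.

We will add a connected set of vertices with exactly two edges to the old graph, one at $y_1$ and one at $y_3$. The two new endpoints of these edges will be at distance at least $3b$ within the new set. The depth of $o$ is then finite and at least
$$t'-b+3b\ge t+b>t+m,$$
as required.

**Step 5: the detour.** Let $y\in\{y_1,y_3\}$, and let $Z,Z'$ be the cells of its round. Consider the part of $Q(y)\cap Z'$ within $\delta$ of the face towards $Z$. As $y$ is not degenerate, this part has all sides at least $\delta$ and meets no other cube. It therefore contains a cube of the grid $(\delta/4)\mathbb Z^d$ at distance at least $\delta/4$ from its boundary.

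The *contact box* of $y$ consists of the positions in this small cube and the radii in $[1+\varepsilon/4-\delta/(4L^2),\,1+\varepsilon/4]$. Since $r_y\le L^2$, each of its points is adjacent to $y$ and to no other old vertex.

Next we draw a closed polygon $\Gamma$ through all cells of $F$, by the spanning tree construction used in coverage planning [9]. Inside a cell, fix a simple closed polygon with one distinguished segment, a *port*, parallel to each face. Opposite ports should be mirror images. The rectangles swept by pushing the ports onto their faces should be disjoint and meet the polygon only in the ports. For $d=2$, take a concentric square with the middle thirds of its sides as ports. For $d\ge3$, put the ports on the faces of a concentric cube and join them by disjoint arcs through its interior.

Place a copy of this polygon in every cell of $F$. For each edge of a spanning tree of $F$, replace the two facing ports by two parallel segments joining their ends. This merges the copies into one simple closed polygon $\Gamma$, whose segments have length at most $\sigma$. Only finitely many local patterns occur. So for $\sigma$ large enough:

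- $\Gamma$ has length at least $|F|$ and at most $O(|F|)$;
- $\Gamma$ is at distance at least $10$ from the complement of $F$;
- two points of $\Gamma$ within distance $20$ lie on the same segment or on consecutive segments.

For each of the two contact boxes, draw a *stub* as follows. The union of $Z$ with the part of $Z'$ before the face of $Q(y)$ is convex, and its interior meets no cube. Start in this set, within distance $3/4$ of the contact box and at least $1/10$ from the boundary. Move straight towards a point of $\Gamma$ well inside $Z$. On first coming within distance $5$ of $\Gamma$, go straight to a nearest point of $\Gamma$.

The two stubs end more than $2\sigma$ apart. Let $\Gamma'$ be the longer arc of $\Gamma$ between their ends. The remaining boxes of the plan are the cubes of the grid $\frac1{100}\mathbb Z^d$ that meet $\Gamma'$ or a stub, with radii in $[1,1+\varepsilon/8]$. They meet no cube $Q(y)$. All boxes are empty, and any choice of one point per box gives a connected set with exactly the two required edges to the old graph.

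Label each new vertex on $\Gamma'$ by its arc length along $\Gamma'$. Label the vertices of a stub and its contact box like the end of that stub. New edges have length at most $2$. By the third property of $\Gamma$, the label changes by at most $2\sigma$ along an edge. So the two contact vertices are at distance at least $|F|/(4\sigma)\ge3b$ within the new set.

**Step 6: the cost.** Let $V$ be the union of $V_0$ and the set of points $y$ for which $Q^+(y)$ meets $F$ or one of the $M$ cells $Z'$. It contains all deleted vertices, and $\mu(V)=O(b)$. There are $O(b)$ boxes of measure $\Omega(\varepsilon)$, and two contact boxes of measure at least $\delta^{d+1}/\operatorname{polylog}$. So the cost is $\varepsilon^{-O(b)}\delta^{-O(1)}=n^{O(\eta)}$.

The plan is specified by $\varepsilon$, the site $o'$, a connected set of $O(b)$ cells, a connected set of $O(b)$ small cubes, and the two contact boxes. All of these lie within $3R$ of $z$. In a graph of bounded degree, there are $e^{O(b)}$ connected sets of size $O(b)$ containing a given vertex. Hence there are $e^{O(b)}\delta^{-O(1)}=n^{O(\eta)}$ plans. ∎

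## 5 Conclusion

We have shown that iFUB computes the diameter of GIRG in almost-linear time for all $2<\tau<3$, in every dimension and at every temperature. We do not know the true number of searches. At positive temperature, Lemma 2.3 and the placement of the new path each lose a factor $(\log n)^{O(\log\log n)}$. At zero temperature, we obtain no explicit rate. It remains open whether a polylogarithmic, or even bounded, number of searches suffices.

## A Deferred Proofs

Fix $\beta>0$ so small that $\kappa:=3-\tau-\beta(\tau-2)>\beta$ and $(1+\beta)(\tau-1)<2$.

**Proof of Lemma 2.2.** The degree of a vertex of weight $w$ is Poisson with mean $\Theta(\min\{w,n\})$. So whp all non-core vertices have degree $O(W)$, while some vertex has degree $\Omega(\sqrt n)$. The rest of item 1 follows from Poisson tail bounds and Markov's inequality.

For item 2, consider a vertex of weight $w\in[W,\sqrt n]$. Its number of neighbors of weight at least $w^{1+\beta}$ is Poisson with mean
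$$\Omega\big(\min\{w^{2+\beta},n\}\,w^{(1+\beta)(1-\tau)}\big)\ge L^2,$$
if $C$ is large. So whp every core vertex reaches weight $\sqrt n$ in $O(\log L)$ steps. Two vertices of weight at least $\sqrt n$ have a Poisson number of common neighbors, with mean $\Omega(n^{(3-\tau)/2})$. Whp every such pair has one.

For item 3, tile the torus by cubes of side between $W^{1/d}/2$ and $W^{1/d}$. Whp each contains $O(W)$ vertices. Condition on the graph induced by the non-core vertices. Suppose that a BFS from $v$ in this graph reaches at least $s+1$ vertices. The first $s+1$ meet $\Omega(W^2)$ cubes, and we pick one of them in each such cube.

Independently, each picked vertex has a neighbor of weight in $[W,2W]$ in its own cube with probability $\Omega(W^{2-\tau})$. So one of them has such a neighbor, except with probability $e^{-\Omega(W)}$. Take a union bound over $v$. The ball $B(v,t(v)-2)$ has no core neighbor, so it cannot contain these $s+1$ vertices. The same argument applies to the subgraph. ∎

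**Proof of Lemma 3.1.** Whp every cube of volume $W^{\tau-1}L^2$ contains a vertex with weight in $[W,2W]$, which gives the core vertex.

For a unit cube $Z$, the probabilities $p(y,u)$ in the definition of quietness are at most
$$\phi(u)=O\big(\min\{1,(w_u/|u-Z|^d)^\alpha\}\big),$$
where $|u-Z|$ is the distance from $u$ to $Z$. We have $\int\phi\,d\mu=O(1)$. Choose a constant $a$ such that the integral outside $\{u:|u-Z|^d\le aw_u\}$ is at most $1/8$. This set has bounded measure, so it is empty with probability $\Omega(1)$. By Markov's inequality, $\sum_u\phi(u)\le1/4$ with probability $\Omega(1)$.

If every unit cube holds at most $L$ vertices, the vertices of $G_0$ farther than $R'$ from $Z$ contribute $O(W_1^\alpha LR'^{-d(\alpha-1)})$. This is at most $1/4$ for a suitable $R'=\operatorname{polylog}$ with $R'\ge L$.

Near a given point, take $L^2$ unit cubes at mutual distance at least $3R'$. The contributions from within distance $R'$ are independent for these cubes. So $\Omega(L^2)$ of the contributions are at most $1/4$, except with probability $e^{-\Omega(L^2)}$. A union bound over a unit grid of points finishes the proof. ∎

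**Proof of Lemma 4.2.** Let $\ell=\lceil cL\rceil$ for a small constant $c$, let $a=W^{1/d}$, and let $e_1$ be a coordinate vector. Given a point $z$, consider these boxes:

- for $0\le j\le\ell$, positions within $1/10$ of $z+je_1/2$, with radii in $[3,4]$ if $j=0$ and in $[1,1.1]$ otherwise;
- positions at distance between $2a$ and $2.5a$ from $z$, with radii in $[a,1.1a]$.

Let $V$ be the set of points $y$ within distance $5r_y$ of the segment from $z$ to $z+\ell e_1/2$. Then $\mu(V)=O(\ell)$. Say that $z$ *succeeds* if each box contains exactly one vertex and $V$ contains no other vertex of weight at most $\sqrt n$. This has probability $e^{-O(\ell)}/\operatorname{polylog}\ge n^{-1/10}$.

Take $\Omega(\sqrt n)$ points $z$ at mutual distance at least $20n^{1/(2d)}$. Their successes are independent, so whp $\Omega(n^{2/5})$ succeed. Independently of all successes, each $V$ contains a vertex heavier than $\sqrt n$ with probability $o(1)$. So whp, for more than $N$ successful points, $V$ contains only the prescribed vertices.

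For such a point, the vertices in the first $\ell+1$ boxes are connected, and the edges between them have length at most $4.4$. Their only other neighbor is the prescribed core vertex, which is adjacent only to the vertex with $j=0$. So the vertex with $j=\ell$ has finite depth at least $\ell/10$. ∎

**Proof of Lemma 4.6.** We first show that whp every geodesic has $O(L^{1-c})$ vertices of radius greater than $\rho$, for some $c>0$. We use a hierarchy of boxes, as in [1, 14].

Put $\theta_0=\rho^d$ and $\theta_{i+1}=\theta_i^{1+\beta}$, and let $I=O(1)$ be the first index with $\theta_I\ge W$. For each $i<I$, tile the torus by cubes whose side is between half of $(\theta_i\theta_{i+1})^{1/d}$ and that value. Call such a cube *vacant* if it has no vertex of weight at least $\theta_{i+1}$. This has probability $\exp(-\Omega(\theta_i^\kappa))$, independently for the cubes of one level. By a union bound, whp only $O(L\theta_i^{-\kappa})$ cubes of level $i$ within any fixed polylogarithmic distance of a site are vacant.

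The vertices of weight at least $\theta_i$ in a cube of level $i$ are covered by $O(\theta_i^\beta)$ cliques, one for each subcube of side at most $\theta_i^{2/d}$. Over all levels, the vacant cubes near a site thus give $O(L\theta_0^{\beta-\kappa})=O(L^{1-c})$ cliques.

From a vertex of weight at least $\theta_i$ in a non-vacant cube of level $i$, we reach weight at least $\theta_{i+1}$ in at most one step. So every vertex of the geodesic with radius greater than $\rho$ is within $I$ steps of the core or of one of these cliques. The core and each clique are that close to at most $2I+2$ vertices of the geodesic. This proves the bound.

Now let $I_i=(b_i/2,b_i]$. Call $x_j$ with $j\in I_i$ *thick* if its radius is at least $1+\varepsilon_i$, and *thin* otherwise. Suppose that $I_i$ has at least $L/\log^2L$ thick vertices, and split it into windows of $\lfloor\log^4L\rfloor$ indices. Windows with a radius above $\rho$ contain $O(L^{1-c}\log^4L)$ thick vertices in total. Windows with fewer than $\log L$ thick vertices contain $O(L/\log^3L)$ in total. So some window is of neither kind. Its first thick vertex and its last vertex give $b$ and $b'$ satisfying items 1 and 2.

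Hence, if the lemma fails for a geodesic, then for every $i$ one of the following holds.

- **(A)** $I_i$ has fewer than $L/\log^2L$ thick vertices.
- **(B)** $d=1$, and for some $b\in I_i$ the vertices $x_0,\dots,x_b$ span an interval of length at most $(1/2+\varepsilon_i)b$.

In each case we bound the $\mu$-measure of the tuples within distance $R+1$ of a given site that could witness it.

In case (A), the witness consists of the thin vertices of $I_i$. There are at most $2^{b_i}$ patterns of thick and thin indices. The thin vertices form at most $L/\log^2L+1$ runs, whose first vertices contribute $e^{o(L)}$ in total. There are at least $b_i/4$ other thin vertices. Each lies within distance $4$ of its predecessor and contributes $O(\varepsilon_i)$. Since $\varepsilon_i$ is small, the total is at most $e^{o(L)}\varepsilon_i^{b_i/5}$.

In case (B), the witness consists of the $j=b-b_{i-1}\ge b_i/3$ vertices with indices in $(b_{i-1},b]$, sorted by position. They span at most $j/2+2\varepsilon_ib_i$, and no three lie in a unit interval. So in both the odd-numbered and the even-numbered subsequence, all gaps exceed $1$, and the excesses sum to at most $3\varepsilon_ib_i$. For a subsequence with $a\ge b_i/7$ gaps, the excesses range over a set of volume
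$$(3\varepsilon_ib_i)^a/a!\le O(\varepsilon_i)^a.$$
There are $j-2\ge b_i/4$ gaps in all, so the total is again at most $e^{o(L)}\varepsilon_i^{b_i/5}$.

The witnesses for different $i$ are disjoint. By the Mecke formula, the probability that all $J$ exist near a given site is at most
$$e^{o(L)}\prod_i\varepsilon_i^{b_i/5}=n^{-J\eta/5+o(1)}\le n^{-2+o(1)}.$$
A union bound over the sites finishes the proof. ∎

**Proof of Lemma 4.8.** Form a graph on the degenerate vertices and one extra node for the grid, with an edge for each near-tie. If there are more than $2j$ degenerate vertices, where $j=\lceil2/\eta\rceil$, this graph contains a forest with $j$ edges. Root its trees, using the grid node as a root if it appears.

Given its parent, each non-root vertex is confined to a set of measure $\delta\cdot\operatorname{polylog}$. So the expected number of such forests is at most $\delta^j\operatorname{polylog}\le n^{-2+o(1)}$. Take a union bound over the sites and the $J$ values of $\varepsilon$. ∎

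**Proof of Claim 4.9.** Consider the two-dimensional layer of cells through $o$ in the first two coordinate directions, restricted to distance $D$ from $o$. Divide it into square *tiles* of $a\times a$ cells, where $a=\lceil2\sqrt L\rceil$. A vertex $y\in\{x_b,\dots,x_t\}$ *blocks* the rows and columns of a tile that meet $Q^+(y)$.

Any two such vertices of radius at least $\sqrt L$ that block something are adjacent, since their distance is at most $2D+2r_y+2r_{y'}\le r_yr_{y'}$. So there are at most two. By (1) and Observation 4.7, they leave $\Omega(D^2/L)=\Omega(L^{0.8})$ tiles untouched.

Every other vertex meets $O(1)$ tiles and blocks $O(r_y)$ rows and columns. By Theorem 4.1, those of radius at most $L^{1/4}$ block $O(L^{5/4})$ in total.

Now let $L^{1/4}\le r\le L^{1/2}$. A square of side $r^2/2$ in the layer meets the cubes of at most two vertices with radius in $[r,2r]$, because any two of them are adjacent. These vertices therefore block $O(r+D^2/r^3)=O(L^{1.05})$ rows and columns. Summing over dyadic $r$, the overall total is still $O(L^{5/4})$.

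So one of the untouched tiles has only $O(L^{0.45})=o(a)$ blocked rows and columns. Its unblocked rows, together with one unblocked column, form a connected set of at least $a^2/2\ge L$ cells. For small $\eta$ we have $12\sigma b\le L$, and we take a connected subset of that size. ∎
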